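\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\reg}{reg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{thm}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
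\newtheorem{question}[thm]{Question}

\begin{document}

\title[Surjective morphisms in arbitrary characteristic]{Deformations of
surjective morphisms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a surjective morphism of normal projective varieties over an
algebraically closed field. Suppose that $f$ is separable, and that $Y$ is
either not uniruled, or smooth with pseudo-effective canonical class. We show
that every deformation of $f$ comes from an automorphism of a cover of $Y$ that
is étale in codimension one, and that the reduced component of the
Hom-scheme is an Abelian variety. This carries the structure theorem of Hwang,
Kebekus and Peternell to all characteristics. The proof uses neither the trace
splitting nor generic semipositivity.

Inseparable morphisms behave very differently. For non-uniruled $Y$, the
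components of the Hom-scheme are still projective, and finite over the Picard
scheme of $X$. However, every connected, reduced, closed subscheme of an Abelian
variety occurs, even with $X$ and $Y$ smooth and free of rational curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

We study the ways in which a surjective morphism between two fixed varieties can
move. The following setting is kept throughout.

\begin{assumption}\label{ass:basic}
The field $k$ is algebraically closed, of any characteristic, and $f:X\to Y$ is
a surjective morphism of normal projective varieties over $k$.
\end{assumption}

We write $\Hom_f(X,Y)$ for the connected component of the Hom-scheme that
contains $f$, and call its points \emph{deformations} of $f$. The morphism $f$ is
\emph{separable} if the field extension $k(X)/k(Y)$ is. An $n$-dimensional
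variety is \emph{uniruled} if it is rationally dominated by a product
$\mathbb P^1\times V$ with $\dim V=n-1$. The dominating map need not be
separable.

\subsection{The maximally étale factorization and the complex case}

Following Kebekus and Peternell \cite{KP}, consider factorizations
\begin{equation}\label{eq:maxet}
X\xrightarrow{\ \alpha\ }Z\xrightarrow{\ \beta\ }Y
\end{equation}
of $f$, where $Z$ is normal and $\beta$ is finite and étale in codimension one.
There is a largest one, called \emph{maximally étale}. Its function field $k(Z)$
is the compositum of all finite extensions of $k(Y)$ inside $k(X)$ that are
unramified over every prime divisor of $Y$. Each automorphism $a$ of $Z$ gives a
surjection $\beta\circ a\circ\alpha$. Over the complex numbers, all deformations
arise in this way unless $Y$ is uniruled.

\begin{thm}[\cite{HKP}, in the form of \cite{KP}]\label{thm:HKP}
If $k=\mathbb C$ and $Y$ is not uniruled, then $\Aut^0(Z)$ is an Abelian variety,
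and $\Hom_f(X,Y)$ is its quotient by $\Aut^0(Z)\cap\Aut(Z/Y)$.
\end{thm}

The paper \cite{KP} extends this to uniruled targets, up to deformations along
the rationally connected quotient. Kähler targets are studied in \cite{HP}, and
applications to the conjectures of Lang and Vojta are given in \cite{JX}.

The arguments of \cite{HKP,KP} depend on characteristic zero twice. They split
$f_*\O_X$ by the trace, and they apply Miyaoka's generic semipositivity theorem
\cite{Miy} to the resulting maps into $T_Y$. Neither tool is available in
general in characteristic $p$; see \cite{Lan} for the second. The closest result
in characteristic $p$ that we know is the Kobayashi--Ochiai theorem of
Martin-Deschamps and Lewin-Ménégaux \cite{DM}. It gives finiteness for separable
dominant maps to smooth varieties of general type.

\subsection{Separable morphisms}

Our main result holds for two classes of targets.

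\begin{assumption}\label{ass:target}
One of the following holds.
\begin{enumerate}
\item[(a)] The variety $Y$ is not uniruled.
\item[(b)] The variety $Y$ is smooth and $K_Y$ is pseudo-effective.
\end{enumerate}
\end{assumption}

In characteristic $p$, class (b) contains many uniruled varieties. Examples are
unirational K3 surfaces and unirational surfaces of general type.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:basic} and~\ref{ass:target}, suppose that $f$ is
separable, with maximally étale factorization~\eqref{eq:maxet}. Then
$A:=\Aut^0(Z)_{\red}$ is an Abelian variety, and
$a\mapsto\beta\circ a\circ\alpha$ induces an isomorphism
$$
A\big/\bigl(A\cap\Aut(Z/Y)\bigr)\ \xrightarrow{\ \sim\ }\ \Hom_f(X,Y)_{\red}.
$$
In particular, every deformation of $f$ is separable and has $Z$ as its
maximally étale factorization.
\end{thm}

There is no restriction on the characteristic, on the degree of $f$, or on the
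wildness of its ramification. The proof occupies Sections~\ref{sec:galois}
and~\ref{sec:main}. It constructs the automorphisms of $Z$ directly, without
integrating vector fields.

\begin{cor}\label{cor:rigid}
In the setting of Theorem~\ref{thm:main}, let $Y$ be smooth of dimension $n$. If
$c_n(Y)\neq0$, or if the étale fundamental group of $Y$ is finite, then $f$ is
the only point of $\Hom_f(X,Y)$.
\end{cor}

\begin{rem}
Passing to reduced schemes cannot be avoided. For $f=\id_Y$ the component is
$\Aut^0(Y)$, and this group scheme may be non-reduced in characteristic $p$.
\end{rem}

\begin{rem}
Let $Y$ be arbitrary, and let $q:Y\to Q$ be a surjective morphism onto a normal
projective variety as in Assumption~\ref{ass:target}. If $q\circ f$ is
separable, Theorem~\ref{thm:main} shows that composition with $q$ maps
$\Hom_f(X,Y)_{\red}$ to an Abelian variety. The fibers are the spaces of
deformations relative to $q$. We do not prove an analogue of the finer
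decomposition of \cite{KP}, where $q$ is only a rational map.
\end{rem}

\subsection{Inseparable morphisms}

Part of the picture survives without separability.

\begin{thm}\label{thm:proper}
Under Assumption~\ref{ass:basic}, suppose that $Y$ is not uniruled, and let $L$
be ample on $Y$. Then $\Hom_f(X,Y)$ is projective, and the morphism
$$
\Hom_f(X,Y)\to\Pic(X),\qquad f'\mapsto (f')^*L,
$$
is finite. In particular, $\Hom_f(X,Y)_{\red}$ admits a finite morphism to an
Abelian variety, and it is a point if $\dim\Pic(X)=0$.
\end{thm}

We prove this in Section~\ref{sec:proper}. One might expect the component to be
an Abelian variety again, at least up to a purely inseparable morphism. The next
theorem, proved in Section~\ref{sec:examples}, shows that this is far from true.

\begin{thm}\label{thm:examples}
Assume that $k$ has characteristic $p>0$. Let $\Sigma$ be a non-empty, connected,
reduced, closed subscheme of an Abelian variety. Then there exist smooth
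projective varieties $X$ and $Y$ without rational curves, and a finite, purely
inseparable surjection $f:X\to Y$, such that
$$
\Hom_f(X,Y)_{\red}\cong\Sigma.
$$
\end{thm}

The component can thus be any smooth projective curve of positive genus. It can
also be reducible or singular. Our results stop short of a classification in the
inseparable case, because Theorem~\ref{thm:proper} allows finite covers of the
schemes in Theorem~\ref{thm:examples}. We leave the following open.

\begin{question}
Let $Y$ be non-uniruled. Is there always a finite, purely inseparable surjection
$\mu:X'\to X$ such that $\Hom_{f\circ\mu}(X',Y)_{\red}$ is an Abelian variety?
\end{question}

\section{Known Facts}

This section lists the standard results that we use. Varieties are integral, and
points are closed unless stated otherwise. We fix a very ample line bundle $L$ on
$Y$ and put $n:=\dim Y$.

\subsection{The Stein factorization}

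The scheme $\Hom_f(X,Y)$ is quasi-projective, and all its points $f'$ give the
same numerical class $(f')^*L$. Let $f=h\circ g$ be the Stein factorization,
with $h:W\to Y$ finite. The following lemma is a version of
\cite[Prop.~2.1]{KP}.

\begin{lem}\label{lem:stein}
Composition with $g$ is an isomorphism $\Hom_h(W,Y)\to\Hom_f(X,Y)$. All
deformations of $h$ are finite and surjective, of the same degree as $h$.
\end{lem}
\begin{proof}
Let $F:X\times S\to Y$ be a family of deformations of $f$. By the remark on
numerical classes, $F$ contracts the fibers of $g\times\id_S$. This morphism is
proper and $(g\times\id_S)_*\O_{X\times S}=\O_{W\times S}$, so $F$ factors
uniquely through $W\times S$. This gives the inverse morphism. If $h'$ is a
deformation of $h$, then $(h')^*L\equiv h^*L$ is ample. Hence $h'$ is finite and
surjective, and its degree is determined by $(h^*L)^n$.
\end{proof}

Note that $f$ and $h$ have the same maximally étale cover $Z$, and that $h$ is
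separable if $f$ is.

\subsection{Finite covers}

\begin{fact}\label{fact:covers}
Let $\rho:Z\to Z'$ be a finite surjection of normal varieties.
\begin{enumerate}
\item A rational map from a normal variety to $Z$ is a morphism as soon as its
composition with $\rho$ is.
\item If $\rho$ is étale in codimension one, then it is étale over the smooth
locus of $Z'$ \cite[X.3.1]{SGA1}.
\item Suppose that $\rho$ is the quotient by a finite group of automorphisms. If
$\rho$ is not étale at the generic point of a prime divisor $D\subset Z$, then a
non-trivial element of the group fixes $D$ pointwise \cite[V.2]{SGA1}.
\end{enumerate}
\end{fact}

The next statement is the Künneth formula for fundamental groups,
\cite[X.1.7]{SGA1}, which holds in all characteristics when one factor is proper.

\begin{fact}\label{fact:kunneth}
Let $P$ and $S$ be varieties, one of them proper, and let $s_0\in S$. Suppose that
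a finite étale cover of $P\times S$ has a section over $P\times\{s_0\}$. Then the
connected component containing this section has the form $P\times S'$, with
$S'\to S$ finite étale.
\end{fact}

\subsection{Rational curves}

Uniruledness is unaffected by extensions of algebraically closed fields. A
projective variety is uniruled if rational curves of bounded degree pass through
all points of a dense open set. If $k$ is uncountable, a very general point of a
non-uniruled variety lies on no rational curve. For these statements see
\cite[IV.1]{Kol}.

\begin{fact}[Miyaoka--Mori, {\cite{MM}, \cite[II.5.8]{Kol}}]\label{fact:MM}
Let $c:T\to Y$ be a morphism from a smooth projective curve, with image in the
smooth locus $Y_{\reg}$. If $\deg c^*K_Y<0$, then every point of $c(T)$ lies on a
rational curve of $L$-degree at most $2n\cdot\deg c^*L/(-\deg c^*K_Y)$.
\end{fact}

\subsection{Algebraic groups}

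\begin{fact}\label{fact:groups}
Let $Z$ be a normal projective variety.
\begin{enumerate}
\item The connected components of $\Pic(Z)$ are projective
\cite[Thm.~9.5.4]{Kle}.
\item By Chevalley's theorem, the algebraic group $\Aut^0(Z)_{\red}$ is either an
Abelian variety or contains $\mathbb G_a$ or $\mathbb G_m$.
\item By the rigidity lemma \cite[\S4]{Mum}, an Abelian subvariety of $\Aut(Z)$
that fixes a point of $Z$ is trivial.
\end{enumerate}
\end{fact}

\section{Completeness of the Hom-scheme, Proof of Theorem~\ref{thm:proper}}
\label{sec:proper}

\subsection{Reduction to the case of a finite morphism}

The pull-back $g^*:\Pic(W)\to\Pic(X)$ is injective. By Lemma~\ref{lem:stein} we
may therefore assume that $f$ is finite, so that $\dim X=n$. Replacing $L$ by a
power, we may take it to be the very ample bundle fixed above.

\begin{notation}\label{not:curve}
A \emph{curve of deformations} consists of a smooth projective connected curve
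$T$, a dense open subset $T^\circ$, and a morphism $T^\circ\to\Hom_f(X,Y)$. We
write $F:X\times T^\circ\to Y$ for the associated morphism and $f_t:=F(\cdot,t)$.
The curve is \emph{pointed} if a point $t_0\in T^\circ$ with $f_{t_0}=f$ is given.
\end{notation}

\subsection{Extension of families}

The following proposition combines Mori's bend-and-break with a degree
comparison in the spirit of Matsusaka and Mumford \cite{MaMu}.

\begin{prop}\label{prop:extend}
If $Y$ is not uniruled, then for every curve of deformations, $F$ extends to a
morphism $X\times T\to Y$.
\end{prop}
\begin{proof}
The assertion can be checked after a field extension, so assume that $k$ is
uncountable. By Fact~\ref{fact:groups}(1), the bundle $F^*L$ extends to a line
bundle $M$ on $X\times T$. Each restriction $M_t$ is numerically equivalent to
$f^*L$, hence ample. Twist $M$ by fibers over $T\setminus T^\circ$ so that the
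sections in $F^*H^0(Y,L)$ extend to $M$ and do not all vanish on any fiber
$X\times\{t\}$. Let $B$ be their base scheme. It lies in finitely many fibers and
contains none of them, so $B_X:=\pr_X(B)$ is a proper closed subset of $X$. We
assume that $B\neq\emptyset$ and derive a contradiction.

Let $\nu:\widetilde W\to X\times T$ be the blow-up of $B$, with exceptional
Cartier divisor $E$. It is the closure of the graph of $F$, and the induced
morphism $\widetilde F:\widetilde W\to Y$ satisfies
$\widetilde F^*L=\nu^*M(-E)$.

\begin{claim}\label{claim:notdom}
We have $\widetilde F(E)\neq Y$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:notdom}]
Suppose otherwise. Choose $y\in Y$ on no rational curve, and so general that
$\widetilde F^{-1}(y)$ meets $\nu^{-1}(B_X\times T)$ in a finite set. Choose
$w\in E$ over $y$, and an irreducible curve in $\widetilde F^{-1}(y)$ through $w$.
Let $\Gamma$ be its normalization, $w_0\in\Gamma$ a point over $w$, and
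$(\xi,\tau):\Gamma\to X\times T$ the induced morphism.

Pull the linear system back to the smooth surface $\Gamma\times T$ by
$\xi\times\id_T$. Since $\xi(\Gamma)\not\subset B_X$, its base locus is finite.
It contains the point $P=(w_0,\tau(w_0))$, so the resulting rational map
$\Gamma\times T\dasharrow Y$ is undefined at $P$. This map is constant, with value
$y$, along the graph of $\tau$. Resolve it by blowing up points. The fiber over
$P$ is a connected union of rational curves. Its image is not a point, and it
contains $y$. This contradicts the choice of $y$.
\end{proof}

Choose $t$ such that $B$ meets $X\times\{t\}$. The fiber of $\widetilde W$ over $t$
consists of the strict transform $\widetilde X\subset X\times Y$, with
multiplicity one, and of components of $E$. On $\widetilde X$ put
$D_1:=\nu^*M_t$ and $D_2:=\widetilde F^*L$. By Claim~\ref{claim:notdom}, the
components of $E$ do not contribute to the degree of $\widetilde F^*L$ on the
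fiber. Since $\widetilde W$ is flat over $T$, we obtain
$$
D_2^n=(f^*L)^n=D_1^n.
$$
On the other hand, $D_1$ and $D_2$ are nef, their sum is ample, and their
difference is the non-zero effective divisor $E|_{\widetilde X}$. Therefore
$$
D_1^n-D_2^n=E|_{\widetilde X}\cdot\sum_{i=0}^{n-1}D_1^iD_2^{n-1-i}>0.
$$
This contradiction proves the proposition.
\end{proof}

\subsection{End of proof}

The scheme $\Hom_f(X,Y)$ is quasi-projective, so Proposition~\ref{prop:extend}
shows that it is projective. It remains to see that a complete curve of
deformations is constant if the class of $f_t^*L$ is. In that case
$F^*L\cong\pr_X^*f^*L\otimes\pr_T^*N$ for a line bundle $N$ on $T$. As
$\dim Y=n$, we have
$$
0=(F^*L)^{n+1}=(n+1)\cdot(f^*L)^n\cdot\deg N.
$$
Hence $\deg N=0$, and $F$ contracts all curves $\{x\}\times T$. This proves
Theorem~\ref{thm:proper}. \qed

\section{Deformations of Galois covers}\label{sec:galois}

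In this section $f$ is finite and separable, and $Y$ satisfies
Assumption~\ref{ass:target}. The main result, Proposition~\ref{prop:lift},
produces automorphisms from deformations when $f$ is Galois.

\subsection{Idea of proof}

Given a pointed curve of deformations, we fix $x\in X$ and let $t$ vary. This
gives a curve $c_x:T\to Y$. The assumption on $Y$ forces $c_x^*T_Y$ to be
trivial. As a consequence, a finite cover $C\to T\to Y$ of $c_x$ can only be
deformed by moving $x$.

Now lift $c_x$ through $f$ to a curve $\gamma:C\to X$. If $f'$ is a small
deformation of $f$, then $f'\circ\gamma$ is a small deformation of the cover
$f\circ\gamma$. It must therefore factor through $T$. In other words, all
deformations of $f$ are invariant under the monodromy of $f$ along $c_x$. After
we divide $X$ by this monodromy, the curves $c_x$ lift to single-valued curves.
These lifts are the trajectories of a family of automorphisms.

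\subsection{The curves $c_x$}

Fix a pointed curve of deformations. Since $X\times T$ is normal, the rational
map $F$ is defined outside a set of codimension at least two. It is therefore
defined along $\{x\}\times T$ for general $x$, and we put $c_x:=F(x,\cdot)$.

\begin{lem}\label{lem:trivial}
There is a dense open set $X^\circ\subset X_{\reg}$ such that $F$ is defined on
$X^\circ\times T$ and maps this set to $Y_{\reg}$, and such that for all
$x\in X^\circ$ the partial differential
$$
T_xX\otimes\O_T\to c_x^*T_Y
$$
is an isomorphism.
\end{lem}
\begin{proof}
In case (a), $F$ is a morphism by Proposition~\ref{prop:extend}, and all $f_t$
are finite. The preimage of the singular locus of $Y$ then has dimension at most
$n-1$, so it does not dominate $X$. In case (b) there is no singular locus. In
both cases we find $X^\circ$ with $F(X^\circ\times T)\subset Y_{\reg}$. Since $f$
is separable, we may assume that $f$ is étale on $X^\circ$.

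The determinant of the partial differential is a section of $c_x^*\O(-K_Y)$ that
does not vanish at $t_0$. Thus $d:=-\deg c_x^*K_Y$ is non-negative. This number
and $\deg c_x^*L$ are independent of $x\in X^\circ$. It suffices to show $d\leq0$,
for then the determinant has no zeros.

The points $c_x(t_0)=f(x)$ fill a dense open subset of $Y$. In case (a), $d>0$
would make $Y$ uniruled by Fact~\ref{fact:MM}. In case (b), for each $m>0$ some
multiple of $mK_Y+L$ is effective. Choosing $f(x)$ outside its support gives
$\deg c_x^*L\geq md$. As $m$ is arbitrary, $d\leq0$.
\end{proof}

\begin{lem}\label{lem:covers}
Let $x\in X^\circ$, let $\pi:C\to T$ be a finite morphism from a smooth projective
connected curve, and let $\tau\in\pi^{-1}(t_0)$. Then the following holds.
\begin{enumerate}
\item The evaluation $\ev_\tau:\Hom(C,Y)\to Y$ is unramified at $c_x\circ\pi$.
\item All morphisms in an open neighborhood of $c_x\circ\pi$ in $\Hom(C,Y)$ factor
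through $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
The tangent space at $c_x\circ\pi$ is $H^0(C,\pi^*c_x^*T_Y)$. The bundle is
trivial by Lemma~\ref{lem:trivial}, so a section that vanishes at $\tau$ is zero.
This shows (1). Now consider
$$
\theta:X^\circ\to\Hom(C,Y),\qquad x'\mapsto c_{x'}\circ\pi .
$$
The composition $\ev_\tau\circ\,\theta=f$ is étale at $x$, and $\ev_\tau$ is
unramified at $\theta(x)$. Hence $\theta$ is étale at $x$, and its image contains
a neighborhood of $\theta(x)$.
\end{proof}

\subsection{Automorphisms of covers of $Y$}

\begin{lem}\label{lem:aut}
Let $\beta':Z'\to Y$ be a finite separable surjection, with $Z'$ normal. Then
$A':=\Aut^0(Z')_{\red}$ is an Abelian variety. It stabilizes every prime divisor
$D\subset Z'$ along which $\beta'$ is not étale.
\end{lem}
\begin{proof}
We apply the preceding lemmas to $\beta'$ and its deformations $\beta'\circ a$,
where $a\in A'$.

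Suppose that $A'$ contains $\mathbb G_a$ or $\mathbb G_m$. This subgroup gives a
pointed curve of deformations with $T=\mathbb P^1$. Let $\varphi$ run through the
connected group of automorphisms of $\mathbb P^1$ that fix $t_0$. The morphisms
$c_x\circ\varphi$ all have the same value at $t_0$. For general $x$,
Lemma~\ref{lem:covers}(1) shows that they all equal $c_x$, so $c_x$ is constant.
The subgroup then lies in the finite group $\Aut(Z'/Y)$, which is absurd. By
Fact~\ref{fact:groups}(2), $A'$ is an Abelian variety.

Suppose that $A'$ does not stabilize $D$. Choose an irreducible curve in $A'$ that
passes through the identity and is not contained in the stabilizer of $D$. Let
$t\mapsto a_t$ be its normalization. The union of the divisors $a_t^{-1}(D)$ is
closed, irreducible and strictly larger than $D$, so it equals $Z'$. For every
$x\in Z'$ there is thus a $t$ such that $\beta'\circ a_t$ is not étale at $x$. This
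contradicts Lemma~\ref{lem:trivial}.
\end{proof}

\subsection{Construction of automorphisms}

For the rest of this section, assume that $f$ is Galois with group $G$, so that
$Y=X/G$.

\begin{notation}
Let $N\subset G$ be the group of those $g$ that satisfy $f_t\circ g=f_t$ for all
pointed curves of deformations and all $t\in T^\circ$. Composition with an element
of $G$ transforms pointed curves into pointed curves, so $N$ is normal. Write
$$
X\xrightarrow{\ \alpha_0\ }Z_0:=X/N\xrightarrow{\ \beta_0\ }Y,
\qquad A_0:=\Aut^0(Z_0)_{\red}.
$$
\end{notation}

\begin{prop}\label{prop:lift}
For every pointed curve of deformations there is a morphism $T^\circ\to A_0$,
$t\mapsto\psi_t$, such that $\psi_{t_0}=\id$ and
$f_t=\beta_0\circ\psi_t\circ\alpha_0$ for all $t\in T^\circ$.
\end{prop}
\begin{proof}
Let $Y^\circ\subset Y$ be a dense open set over which $f$ is étale. Shrink the set
$X^\circ$ of Lemma~\ref{lem:trivial} so that $f(X^\circ)\subset Y^\circ$. Put
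$$
U:=\{(x,t)\in X^\circ\times T\mid F(x,t)\in Y^\circ\}.
$$
The fibered product $U\times_YX$, formed with $F$ and $f$, is an étale $G$-cover
of $U$. Over $X^\circ\times\{t_0\}$ it has the section
$\sigma(x)=((x,t_0),x)$. Let $V$ be the connected component that contains this
section, and let $G_1\subset G$ be its stabilizer. Then $V/G_1=U$.

The variety $V$ is irreducible, and $V\to X^\circ$ is smooth and has a section.
Its generic fiber is therefore geometrically irreducible. After shrinking
$X^\circ$ again, we may assume that all fibers $V_x$ are irreducible.

\begin{claim}\label{claim:monodromy}
We have $G_1\subset N$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:monodromy}]
Suppose that $g\in G_1\setminus N$. There is then a pointed curve of deformations
$(f'_s)_{s\in S^\circ}$, possibly different from the given one, and a point
$s_1\in S^\circ$ with $f'_{s_1}\circ g\neq f'_{s_1}$. Choose $x\in X^\circ$ such
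that
\begin{equation}\label{eq:different}
f'_{s_1}(g(x))\neq f'_{s_1}(x).
\end{equation}
Let $C$ be the smooth completion of $V_x$, and let $\pi:C\to T$ and
$\gamma:C\to X$ be the two projections. The group $G_1$ acts on $C$, and
$$
f\circ\gamma=c_x\circ\pi,\qquad \pi\circ g=\pi,\qquad
\gamma\circ g=g\circ\gamma .
$$
The morphisms $f'_s\circ\gamma:C\to Y$ form a family over the irreducible curve
$S^\circ$, and this family contains $c_x\circ\pi$. By Lemma~\ref{lem:covers}(2), its
general member factors through $\pi$, and is thus invariant under $g$. Invariance
is a closed condition, so $f'_{s_1}\circ g\circ\gamma=f'_{s_1}\circ\gamma$. The
point $\sigma(x)\in C$ is mapped to $x$ by $\gamma$. Evaluating there contradicts
\eqref{eq:different}.
\end{proof}

By Claim~\ref{claim:monodromy}, the composition $V\to X\to Z_0$ is invariant under
$G_1$. It descends to a morphism $\Psi:U\to Z_0$ with
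$$
\beta_0\circ\Psi=F\qquad\text{and}\qquad\Psi(x,t_0)=\alpha_0(x).
$$
Let $g\in N$. The maps $\Psi$ and $\Psi\circ(g\times\id_T)$ are two lifts of $F$
through the étale cover $\beta_0^{-1}(Y^\circ)\to Y^\circ$. They agree at $(x,t_0)$
for general $x$, and their common domain is connected. Hence they are equal, and
$\Psi$ descends to a rational map $\psi:Z_0\times T^\circ\dasharrow Z_0$.

By definition of $N$, the morphism $F$ descends to $Z_0\times T^\circ$, where it
equals $\beta_0\circ\psi$. Fact~\ref{fact:covers}(1) now shows that $\psi$ is a
morphism. We have $\psi_{t_0}=\id$ and $f_t=\beta_0\circ\psi_t\circ\alpha_0$. Each
$f_t$ is finite of the same degree as $f$, so each $\psi_t$ is finite of degree
one. Since $Z_0$ is normal, $\psi_t$ is an automorphism. Finally, $T^\circ$ is
connected and reduced, so the family takes values in $A_0$.
\end{proof}

\subsection{Absence of ramification}

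\begin{prop}\label{prop:etale}
The morphism $\beta_0$ is étale in codimension one.
\end{prop}
\begin{proof}
Suppose that $\beta_0$ is not étale along a prime divisor $D$. By
Fact~\ref{fact:covers}(3), there is an element $g\in G\setminus N$ whose image
$\bar g\in\Aut(Z_0)$ fixes $D$ pointwise. By Lemma~\ref{lem:aut}, $A_0$ is an
Abelian variety that stabilizes $D$. The image of the homomorphism
$$
A_0\to A_0,\qquad a\mapsto\bar g\circ a\circ\bar g^{-1}\circ a^{-1},
$$
is therefore an Abelian subvariety that fixes $D$ pointwise. It is trivial by
Fact~\ref{fact:groups}(3), so $\bar g$ commutes with $A_0$. For every pointed
curve of deformations, Proposition~\ref{prop:lift} then gives
$$
f_t\circ g=\beta_0\circ\psi_t\circ\bar g\circ\alpha_0
=\beta_0\circ\bar g\circ\psi_t\circ\alpha_0=f_t .
$$
This means that $g\in N$, a contradiction.
\end{proof}

\section{Structure of the Hom-scheme, Proof of Theorem~\ref{thm:main}}
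\label{sec:main}

We keep the assumptions and the notation of Theorem~\ref{thm:main}. The results
of Section~\ref{sec:galois} are first applied to the Galois closure of $f$, and
then transported to $Z$.

\subsection{Reduction to the case of a finite morphism}

By Lemma~\ref{lem:stein} we may assume that $f$ is finite. Lemma~\ref{lem:aut}
shows that $A$ is an Abelian variety. The image $O$ of
$$
A\to\Hom_f(X,Y),\qquad a\mapsto\beta\circ a\circ\alpha,
$$
is therefore closed.

\subsection{Descent from the Galois closure}

\begin{lem}\label{lem:descent}
There is a factorization $f=\beta_1\circ\alpha_1$ through a normal variety $Z_1$,
with $\beta_1$ finite and étale in codimension one, that has the following
property. Every member of a pointed curve of deformations is of the form
$\beta_1\circ b\circ\alpha_1$ with $b\in A_1:=\Aut^0(Z_1)_{\red}$.
\end{lem}
\begin{proof}
Let $\mu:X'\to X$ be the normalization of $X$ in a Galois closure of $k(X)/k(Y)$,
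and let $\Gamma$ be the Galois group of $X'$ over $X$. Apply
Section~\ref{sec:galois} to $f\circ\mu$. We obtain a factorization
$f\circ\mu=\beta_0\circ\alpha_0$, and $\Gamma$ acts on $Z_0$. Put $Z_1:=Z_0/\Gamma$.
As $X=X'/\Gamma$, the morphism $f$ factors through $Z_1$. The cover $Z_1\to Y$ is
dominated by $\beta_0$, so it is étale in codimension one by
Proposition~\ref{prop:etale}.

For a pointed curve of deformations of $f$, Proposition~\ref{prop:lift} gives
$f_t\circ\mu=\beta_0\circ\psi_t\circ\alpha_0$. Let $\bar g\in\Aut(Z_0)$ be the image
of an element of $\Gamma$. The left hand side is invariant under $\Gamma$, so
$\beta_0\circ\psi_t\circ\bar g=\beta_0\circ\psi_t$. The automorphisms
$\psi_t\circ\bar g\circ\psi_t^{-1}$ thus lie in the finite group $\Aut(Z_0/Y)$.
Since $T^\circ$ is connected, they all equal $\bar g$. Hence the family $(\psi_t)$
descends to $Z_1$, and the lemma follows.
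\end{proof}

\subsection{Lifting to the maximally étale factorization}

By maximality of $Z$, there is a finite morphism $\rho:Z\to Z_1$ with
$\beta=\beta_1\circ\rho$ and $\alpha_1=\rho\circ\alpha$. It is étale in codimension
one.

\begin{lem}\label{lem:up}
For every $b\in A_1$ there is an $a\in A$ with $\rho\circ a=b\circ\rho$.
\end{lem}
\begin{proof}
The group $A_1$ is an Abelian variety by Lemma~\ref{lem:aut}. It stabilizes the
smooth locus $Z_1^\circ$ of $Z_1$. By Fact~\ref{fact:covers}(2), the preimage
$Z^\circ:=\rho^{-1}(Z_1^\circ)$ is finite étale over $Z_1^\circ$. Pull this cover
back by
$$
Z^\circ\times A_1\to Z_1^\circ,\qquad (z,b)\mapsto b(\rho(z)).
$$
The pull-back has a tautological section over $Z^\circ\times\{\id\}$.
Fact~\ref{fact:kunneth} provides a connected finite étale cover $S\to A_1$ and a
lift $Z^\circ\times S\to Z^\circ$, which is the identity for one point of $S$. By
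Fact~\ref{fact:covers}(1), the lift extends to a morphism $Z\times S\to Z$.

If $s\in S$ lies over $b$, the corresponding morphism $a_s:Z\to Z$ satisfies
$\rho\circ a_s=b\circ\rho$. It is therefore finite of degree one, hence an
automorphism. As $S$ is connected and reduced, $a_s\in A$.
\end{proof}

\subsection{End of proof}

Lemmas~\ref{lem:descent} and~\ref{lem:up} show that every pointed curve of
deformations lies in $O$. Any two points of an irreducible variety lie on an
irreducible curve. Hence $O$ contains all irreducible components of $\Hom_f(X,Y)$
that pass through $f$.

Every point $f'=\beta\circ a\circ\alpha$ of $O$ is again finite and separable. Its
maximally étale factorization is $f'=\beta\circ(a\circ\alpha)$, and it leads to the
same set $O$. Applying the last paragraph to $f'$, we see that $O$ contains every
irreducible component that meets it. By connectedness, $O$ is all of
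$\Hom_f(X,Y)$.

Let $S$ be a $k$-scheme and $a,a'\in A(S)$. The morphism $\alpha\times\id_S$ is
schematically dominant. Thus $a$ and $a'$ have the same image in $\Hom_f(X,Y)$ if
and only if $\beta\circ a=\beta\circ a'$, that is, if and only if
$a'\circ a^{-1}\in\Aut(Z/Y)(S)$. The induced morphism
$$
A\big/\bigl(A\cap\Aut(Z/Y)\bigr)\to\Hom_f(X,Y)
$$
is therefore a proper monomorphism, and so a closed immersion. It is surjective
and its source is reduced. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:rigid}}

By Fact~\ref{fact:covers}(2), the cover $Z\to Y$ is étale. Suppose that
$\dim A>0$. By Fact~\ref{fact:groups}(3), the stabilizers of the $A$-action on $Z$
are finite. They form a scheme that is finite over $Z$, so their orders are
bounded. An element $a\in A$ of large prime order then has no fixed point. Its
graph is algebraically equivalent to the diagonal, so $c_n(Z)=0$ and hence
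$c_n(Y)=0$.

Next, let $o:A\to Z$ be an orbit map and $H$ an ample bundle on $Z$. Then $o^*H$ is
ample. The composition of the map $A\to\Pic^0(Z)$, $a\mapsto a^*H\otimes H^{-1}$,
with $o^*$ is the isogeny attached to $o^*H$. Hence $\dim\Pic^0(Z)>0$. Torsion
points of order prime to the characteristic then give connected étale covers of
$Z$ of unbounded degree, so the fundamental group of $Y$ is infinite.

Under either hypothesis of the corollary, $A$ is therefore trivial. \qed

\section{Inseparable morphisms, Proof of Theorem~\ref{thm:examples}}
\label{sec:examples}

In this section $k$ has characteristic $p>0$, and $A$ denotes an Abelian variety
that contains $\Sigma$. After a translation we may assume that $0\in\Sigma$.

\subsection{Idea of proof}

Moret-Bailly \cite{MB} divided a constant supersingular Abelian scheme by a
moving infinitesimal subgroup; see \cite{RS} for higher-dimensional versions. We
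form two such quotients over the base $A$. The subgroups are chosen so that a
translation of $A$ lifts to a morphism between the quotients exactly when it
belongs to $\Sigma$. An auxiliary involution then removes the translations along
the fibers.

\subsection{Two Abelian schemes}

Let $\sL$ be a very ample line bundle on $A$, and put $V:=H^0(A,\sL)$. Apply
Serre's theorems to the flat family of translates $a+\Sigma$. If $\sL$ is
sufficiently ample, then $\sI_\Sigma\otimes\sL$ is globally generated, and there
are subbundles $\sG'\subset\sG\subset V\otimes\O_A$ with fibers
$$
\sG'_a=\{s\in V\mid s|_{a+\Sigma}=0\},\qquad \sG_a=\{s\in V\mid s(a)=0\}.
$$
For $\sigma\in A$ we then have
\begin{equation}\label{eq:criterion}
\sG'_a\subset\sG_{a+\sigma}\ \text{ for all }a\in A
\quad\Longleftrightarrow\quad\sigma\in\Sigma .
\end{equation}
Indeed, the implication from right to left is clear. If $\sigma\notin\Sigma$, some
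section vanishes on $\Sigma$ but not at $\sigma$, so the inclusion fails for
$a=0$.

Let $B$ be a product of $\dim V$ supersingular elliptic curves, and identify its
Lie algebra with $V$. The bracket and the $p$-operation on $V$ are zero. Every
subbundle of $V\otimes\O_A$ is thus the Lie algebra of a finite flat subgroup
scheme of height one in the Abelian scheme $B\times A\to A$. This correspondence
preserves inclusions and commutes with base change
\cite[VII$_{\mathrm A}$.7]{SGA3}. Let $G'\subset G$ be the subgroup schemes that
belong to $\sG'\subset\sG$, and consider the quotients
$$
\rho':B\times A\to X_0:=(B\times A)/G',\qquad
\rho:B\times A\to Y_0:=(B\times A)/G .
$$
These are Abelian schemes over $A$. The relative Frobenius of $B$ factors through
a morphism $\lambda:Y_0\to B^{(p)}\times A$, so that
$\lambda\circ\rho=\Fr\times\id_A$. The morphisms $\rho'$, $\rho$ and $\lambda$ are
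finite and bijective. The varieties $X_0$ and $Y_0$ are smooth and projective.

For $\sigma\in A$ put $\tau_\sigma(b,a):=(b,a+\sigma)$. The morphism
$\rho\circ\tau_\sigma$ factors through $\rho'$ if and only if
$G'\subset\tau_\sigma^*G$. Since $A$ is reduced, \eqref{eq:criterion} gives
\begin{equation}\label{eq:factor}
\rho\circ\tau_\sigma\ \text{ factors through }\rho'
\quad\Longleftrightarrow\quad\sigma\in\Sigma .
\end{equation}
As $A\times\Sigma$ is reduced, the inclusions of subbundles hold in the family
over $\Sigma$. We obtain a morphism $X_0\times\Sigma\to Y_0$ whose members
$h_\sigma$ satisfy $h_\sigma\circ\rho'=\rho\circ\tau_\sigma$.

\subsection{Construction of $X$ and $Y$}

Let $C$ be a connected étale double cover of an ordinary curve of genus two, and
let $\iota$ be its involution. Let $-1$ denote the inversion of an Abelian scheme
over $A$. The involution $j:=(-1,\iota)$ acts freely on $X_0\times C$ and on
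$Y_0\times C$. Put
$$
X:=(X_0\times C)/\langle j\rangle,\qquad Y:=(Y_0\times C)/\langle j\rangle .
$$
These varieties are smooth and projective. They contain no rational curves,
because their étale double covers are finite over $B^{(p)}\times A\times C$.

The morphisms $h_\sigma\times\id_C$ commute with $j$. They descend to finite, purely
inseparable surjections $f_\sigma:X\to Y$. Put $f:=f_0$. Since $\Sigma$ is
connected, we obtain a morphism
$$
e:\Sigma\to\Hom_f(X,Y),\qquad\sigma\mapsto f_\sigma .
$$
Let $x_0\in X$ be a point over $0\in A$. Evaluation at $x_0$, followed by the
projection $Y\to A$, sends $f_\sigma$ to $\sigma$. Hence $e$ is a closed immersion.

\subsection{Determination of all deformations, end of proof}

\begin{lem}\label{lem:alldef}
Let $T$ be a smooth connected curve and $F:X\times T\to Y$ a morphism. If
$F_{t_0}=f_\sigma$ for some $t_0\in T$ and $\sigma\in\Sigma$, then all $F_t$ lie in
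$e(\Sigma)$.
\end{lem}
\begin{proof}
Pull the double cover $Y_0\times C\to Y$ back to $X_0\times C\times T$. It has a
section over $t_0$. By Fact~\ref{fact:kunneth}, we may replace $T$ by a connected
finite étale cover and assume that $F$ lifts to a family
$$
\widetilde F_t:X_0\times C\to Y_0\times C,\qquad
\widetilde F_{t_0}=h_\sigma\times\id_C .
$$
The families $\widetilde F\circ j$ and $j\circ\widetilde F$ lift the same morphism
and agree at $t_0$. They are therefore equal.

Embed $C$ in its Jacobian $J$, and consider
$$
\Phi_t:=(\lambda\times\id_C)\circ\widetilde F_t\circ(\rho'\times\id_C):
\ B\times A\times C\to B^{(p)}\times A\times J .
$$
By the rigidity lemma, $\Phi_t$ differs from $\Phi_{t_0}$ by a translation. Thus
$$
\Phi_t(b,a,c)=\bigl(\Fr(b)+b_t,\ a+\sigma_t,\ c+c_t\bigr),
$$
where $(b_t,\sigma_t,c_t)$ is a morphism on $T$ with value $(0,\sigma,0)$ at $t_0$.
Translation by $c_t$ preserves $C$, which has genus three. Only finitely many
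translations do so, and hence $c_t=0$. Compatibility with $j$ gives $2b_t=0$, and
hence $b_t=0$.

Since $\lambda$ is injective on points and $B\times A\times C$ is reduced, it
follows that
$$
\widetilde F_t\circ(\rho'\times\id_C)=(\rho\circ\tau_{\sigma_t})\times\id_C .
$$
In particular, $\rho\circ\tau_{\sigma_t}$ factors through $\rho'$. By
\eqref{eq:factor} we have $\sigma_t\in\Sigma$, and then $F_t=f_{\sigma_t}$.
\end{proof}

By Lemma~\ref{lem:alldef}, the closed set $e(\Sigma)$ contains every irreducible
component of $\Hom_f(X,Y)$ that meets it. The closed immersion $e$ is therefore
surjective. Since $\Sigma$ is reduced, $e$ is an isomorphism onto
$\Hom_f(X,Y)_{\red}$. This proves Theorem~\ref{thm:examples}. \qed

\end{document}
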